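\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[margin=27mm]{geometry}

\newcommand{\Q}{\mathbb Q}
\newcommand{\bS}{\mathbb S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\DefQ}{\mathsf{DefQ}}
\newcommand{\LB}{\mathsf{Lie^1B}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\p}{\partial}
\newcommand{\ga}{\gamma}
\newcommand{\bga}{\bar\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\sect}[1]{\bigskip\begin{center}\bf #1\end{center}\nopagebreak}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\Proof}{\smallskip\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$}

\begin{document}

\title{Deformation quantization of wheeled Poisson structures\\ by counting legs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\sect{\S 1. Introduction}

\noindent
A universal formula for deformation quantization is a sum over directed graphs, and in the language of props it becomes a single morphism. For ordinary Poisson structures such a morphism is given by Kontsevich's formality theorem. Its standard proofs use configuration space integrals \cite{Ko} or a Drinfeld associator \cite{Ta}, and the rational version in \cite{Do} relies on the real one. Merkulov \cite{Me} found that elementary algebra suffices if the prop of Poisson structures is first enlarged to a resolution. His theorem involves four dg props, all recalled in \S 2:

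\smallskip
-- $\DefQ$, whose representations are star products, that is, Maurer-Cartan elements in the Hochschild dg Lie algebra of polydifferential operators;

\smallskip
-- $L:=\LB_\infty^\circlearrowright$, the wheeled prop of formal graded Poisson structures;

\smallskip
-- $P:=\LB^\circlearrowright$, the wheeled prop of Lie 1-bialgebras, a quotient of $L$;

\smallskip
-- $R:=[\LB^\circlearrowright]_\infty$, a resolution of $P$ obtained from $L$ by adding generators. Its representations are called {\em wheeled Poisson structures}.

\smallskip
Let $\alpha:R\to L$ send the added generators to zero, let $\pi_1$ be the projection of $L$ to one-vertex graphs, and let $\widehat R$ be the completion of $R$. We give a short proof of the following result \cite[Theorem 5.2]{Me}.

\head{Main Theorem.} {\em There is a morphism of dg props $\hat Q:\DefQ\to\widehat R$, defined over $\Q$, such that $\pi_1\circ\alpha\circ\hat Q$ is the Hochschild-Kostant-Rosenberg map. That is, it sends the generator with $n$ inputs and bunches of outputs $I_1,\dots,I_k$ to the $(k,n)$-corolla of $L$ if $|I_1|=\dots=|I_k|=1$ and this corolla exists, and to zero otherwise.}

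\head{Corollary.} {\em Each wheeled Poisson structure on a finite-dimensional dg space $V$ gives rise to a star product, a Maurer-Cartan element in $\cD_V[[\hbar]]$.}

\medskip
The proof in \cite{Me} quantizes Lie 1-bialgebras explicitly, by putting a curved differential on the enveloping algebra, and lifts the result along an auxiliary prop $\DefQ^\hbar$. It then needs two more inductions, one for the one-vertex part and one for convergence; the first is only indicated and the second is omitted.

We replace these constructions by a count of legs. A homotopy for the Hochschild differential turns the equation for a star product into an equation
\[
\delta v=\mu_2(v)+\mu_4(v)+\mu_6(v)+\dots
\]
for a polyvector field $v$. Here $\mu_2$ is the Schouten term, and $\mu_N$ is a sum of graphs with $N$ vertices, $2N-3$ edges and no wheels, whose coefficients we never need. The generators of $P$ are trivalent, so there such a graph has $6-N$ legs; having no wheels, it needs at least two. Hence all the higher terms together reduce to one four-vertex graph $D$, which a trace identity removes. We then lift the solution to $R$ as a polyvector field. The same count shows that the corrections have too few legs to alter the one-vertex part, and convergence is automatic. The only outside result used is the Hochschild-Kostant-Rosenberg (HKR) theorem.

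Several ingredients are borrowed. The reduction in \S 3.2 is Kuranishi's method, see \cite{GM}. The idea of lifting from $P$ to $R$ is Merkulov's, and so are the trace identities of \S 4.2 \cite[\S 5, Step I]{Me}, which we prove in matrix form. A wheel-free $L_\infty$ structure on polyvector fields with only even brackets was constructed by Shoikhet \cite{Sh} using integrals, and over $\Q$ by Willwacher \cite{Wi} using graph cohomology. Merkulov and Willwacher \cite{MW} quantize Poisson structures by solving its Maurer-Cartan equation with transcendental formulae. Its link with $D$ is the subject of \cite{KMW}, where the case $u=0$ of our Proposition 4.1.1 is implicit. Our contribution is to observe that this equation can be solved in $P$ by inspection, and that its lift to $R$ proves the whole theorem.

We work over $\Q$; any field of characteristic zero would do equally well. An {\em edge} is always internal, a {\em leg} is an input or an output of a graph, and a {\em wheel} is a directed cycle.

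The definitions are collected in \S 2. The equation on polyvector fields is derived in \S 3, solved in $P$ in \S 4, and solved in $R$ in \S 5.

\sect{\S 2. Dg props and polydifferential operators}

\head{2.1. Index notation.} For a dg prop $(A,\delta)$ we write an element of $A(m,n)$ as a tensor with $m$ upper indices (outputs) and $n$ lower indices (inputs). A repeated index is an edge. Tensors commute up to the Koszul sign of their degrees, and indices carry no sign. The props $L$, $P$, $R$ will have an extra grading $A=\bigoplus_{w\ge0}A_w$ by {\em weight}, additive under compositions and preserved by $\delta$. We let $\widehat A$ be the product of the $A_w$, taken in each arity and degree.

\head{2.2. Operators with coefficients in a prop.} Let $B_m$ be spanned by the ordered partitions $(I_1,\dots,I_k)$ of $\{1,\dots,m\}$ into non-empty blocks, placed in degree $k-1$; for $m=0$ there is one partition, with $k=0$. Put
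\[
\cD(A):=\prod_{w\ge1}\ \bigoplus_{m,n\ge0}\big(A_w(m,n)\otimes B_m\big)_{\bS_m\times\bS_n}.
\]
We read $a\otimes(I_1,\dots,I_k)$ as the operator in $k$ arguments $a^{I_1\dots I_k}_J\,x^J\p_{I_1}\otimes\dots\otimes\p_{I_k}$, with {\em Taylor coefficient} $a$. The usual formulae for the Hochschild differential $d$ and the Gerstenhaber bracket make $\cD(A)$ a dg Lie algebra. The differential $d$ acts on $B_m$ alone, by splitting a block in two, and anticommutes with $\delta$. By the Leibniz rule, each term of a bracket joins some outputs (possibly none) of one coefficient to inputs of the other. So brackets create no wheels.

Let $\Alt:B_m\to B_m$ be skew-symmetrization when $k=m$, and zero when $k<m$. Its image $\cT(A)\subset\cD(A)$ is the space of polyvector fields. The differential $d$ vanishes on $\cT(A)$, and $[v,v']_S:=\Alt[v,v']$ is the Schouten bracket.

\head{2.3. Star products.} The free prop $\DefQ$ has one generator for each Taylor coefficient $\Ga^{I_1\dots I_k}_J$ of a generic degree one operator $\Ga$. Its differential is defined by
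\begin{equation}\label{MC}
\delta\Ga=d\Ga+\tfrac12[\Ga,\Ga].
\end{equation}
Thus a degree one solution $\Ga\in\cD(A)$ of (\ref{MC}) gives a morphism of dg props $\DefQ\to\widehat A$. The coefficients of such a $\Ga$ have positive weight and are finite in number in each weight. Hence only finitely many graphs of a given arity contribute to a given weight, and the morphism is also defined on infinite sums of graphs in $\DefQ$.

\head{2.4. Poisson structures and Lie 1-bialgebras.} The prop $L$ is spanned by directed graphs, wheels allowed, whose vertices are corollas $\ga^{a_1\dots a_m}_{b_1\dots b_n}$ with $m,n\ge1$ and $m+n\ge3$. Such a corolla has degree $2-m$ and weight $m+n-2$. It is skew in its outputs and symmetric in its inputs. The corollas are the Taylor coefficients of a degree one element $\ga\in\cT(L)$, and the differential is defined by
\[
\delta\ga=\tfrac12[\ga,\ga]_S .
\]
(Other normalizations of Taylor coefficients rescale the generators by signs and factorials.)

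The quotient $P$ keeps only the trivalent corollas: $\Phi^{ab}_c$, which is even, and $C^c_{ab}$, which is odd. The image of $\ga$ in $\cT(P)$ is
\[
\bga=\Phi^{ab}_c\,x^c\,\p_a\wedge\p_b+C^c_{ab}\,x^ax^b\,\p_c .
\]
The relations of $P$, imposed inside any graph, are $[\bga,\bga]_S=0$. Explicitly,
\begin{gather}
\Phi^{ab}_e\Phi^{ec}_d+\Phi^{bc}_e\Phi^{ea}_d+\Phi^{ca}_e\Phi^{eb}_d=0,\qquad
C^e_{ab}C^d_{ec}+C^e_{bc}C^d_{ea}+C^e_{ca}C^d_{eb}=0,\label{Jac}\\
\Phi^{ab}_eC^e_{cd}=C^a_{ec}\Phi^{eb}_d+C^a_{ed}\Phi^{eb}_c-C^b_{ec}\Phi^{ea}_d-C^b_{ed}\Phi^{ea}_c.\label{coc}
\end{gather}

\head{2.5. Wheeled Poisson structures.} Give the $(m,n)$-corolla the {\em Tate degree} $3-m-n$, so that $P$ is the cohomology of $L$ in Tate degree $0$. The prop $R$ is obtained from $L$ by freely adding generators which kill the cohomology in Tate degree $-1$, then in Tate degree $-2$, and so on \cite[\S 4.5]{Me}. Any such $R$ will do. By construction the composite
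\[
p:R\stackrel{\alpha}{\longrightarrow}L\longrightarrow P
\]
is a surjective quasi-isomorphism of dg props, although $\alpha$ need not commute with $\delta$.

An $(m,n)$-graph in $L$ of degree $i$ and Tate degree $t$ has weight $w=2(i-t)+m-n$. This formula extends the weight to $R$, and both $p$ and $\alpha$ preserve it. The same graph has $i+(w+m-n)/2$ vertices, so completion by weight is completion by the number of vertices. We count the added generators by this formula too, so that $\delta$ always adds one vertex; \cite{Me} leaves their count implicit.

\sect{\S 3. From star products to polyvector fields}

\head{3.1. An equivariant homotopy.} The HKR theorem \cite{HKR}, in multilinear form, says that $\Alt$ is a quasi-isomorphism from $(B_m,d)$ onto its one-dimensional image. (Up to signs and grading, $B_m$ is the cellular chain complex of the permutohedron.) So there is a map $h:B_m\to B_m$ of degree $-1$ with
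\begin{equation}\label{hom}
1-\Alt=dh+hd .
\end{equation}

Consider the involution which passes to the opposite algebra,
\[
\tau(I_1,\dots,I_k)=(-1)^{(k-1)(k-2)/2}\,(I_k,\dots,I_1).
\]
It preserves the Gerstenhaber bracket: reversing an insertion of an $l$-ary operator into a $k$-ary one costs the sign $(-1)^{(k-1)(l-1)}$, which the prefactors supply. It fixes the commutative product, and so commutes with $d$. It also commutes with $\Alt$, and acts on $m$-vector fields by $(-1)^{m-1}$.

By averaging we make $h$ commute with $\bS_m$ and with $\tau$. Then $h$ acts on $\cD(A)$, anticommutes with $\delta$, and commutes with every weight-preserving morphism of props.

\head{3.2. The Kuranishi map.} For $v\in\cT(A)$ of degree one, the equation
\begin{equation}\label{Kur}
\Ga=v-\tfrac12h[\Ga,\Ga]
\end{equation}
has a unique solution $\Ga=\Ga(v)$, found by recursion on the weight. Put
\[
\mu(v):=\tfrac12\Alt[\Ga,\Ga],\qquad o(v):=\mu(v)-\delta v .
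\]

\head{3.2.1. Lemma.} {\em If $o(v)=0$, then $\Ga(v)$ solves {\rm(\ref{MC})}. If $o(v)$ vanishes in weights less than $w$, then its weight $w$ part is $\delta$-closed.}

\Proof Let $\Omega=\frac12[\Ga,\Ga]$ and $E=(d-\delta)\Ga+\Omega$. The Jacobi identity gives
\[
(d-\delta)E=(d-\delta)\Omega=[E,\Ga].
\]
By (\ref{Kur}) and (\ref{hom}),
\[
E=-\delta v+\Omega-dh\Omega+\delta h\Omega=o(v)+h(d-\delta)\Omega=o(v)+h[E,\Ga].
\]
Suppose that $o(v)$ vanishes in weights less than $w$. Since $\Ga$ has positive weight, induction shows that $E$ does too. In weight $w$ we then have $E=o(v)$ and $(d-\delta)E=0$. As $d$ vanishes on $\cT(A)$, both claims follow. \qed

\head{3.3. The graphs in $\mu$.} Write $\mu=\sum_{N\ge2}\mu_N$, where $\mu_N$ is homogeneous of order $N$ in $v$. In particular $\mu_2(v)=\frac12[v,v]_S$.

\head{3.3.1. Lemma.} {\em The field $\mu_N(v)$ is a rational combination of graphs with $N$ vertices, $2N-3$ edges and no wheels, whose vertices are Taylor coefficients of $v$. It is zero for odd $N$.}

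\Proof Iterating (\ref{Kur}), we see that a term of $\mu_N(v)$ is made from $N$ components of $v$ by $N-1$ brackets, $N-2$ homotopies and a final $\Alt$. These operations create no wheels. Let the components be $m_i$-vector fields, $i=1,\dots,N$. Each bracket and each homotopy lowers the total number of arguments by one, so the result is an $m$-vector field with
\[
m=m_1+\dots+m_N-(2N-3).
\]
It has $m$ output legs, so the other $2N-3$ outputs of the vertices have become edges.

All the operations are compatible with $\tau$. A non-zero term therefore satisfies $(-1)^{m-1}=\prod_i(-1)^{m_i-1}$, which by the formula for $m$ means that $N$ is even. \qed

\sect{\S 4. Lie 1-bialgebras and a four-vertex graph}

\head{4.1. Only one graph survives.} Define matrices $F^a$, $G_a$ and $D$ with entries in $P$ by
\[
(F^a)^i_j=\Phi^{ai}_j,\qquad (G_a)^i_j=C^i_{aj},\qquad
D=G_aG_bF^aF^b=
\vcenter{\xymatrix@R=2mm@C=5mm{
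 && \Phi\ar[dd]\ar[dr] && \\
 {}\ar[r] & \Phi\ar[ur]\ar[dr] && C\ar[r] & {} \\
 && C\ar[ur] &&
}}
\]
with the product $(XY)^i_j=X^i_kY^k_j$. We identify a matrix $X$ with the vector field $X^i_jx^j\p_i$. As $C$ is symmetric and $\Phi$ is skew, a graph in $P$ with two parallel edges is zero:
\begin{equation}\label{par}
G_aF^a=0 .
\end{equation}

\head{4.1.1. Proposition.} {\em There is a number $\lambda\in\Q$ such that
\[
\mu(\bga+u)=\tfrac12[\bga+u,\bga+u]_S+\lambda D
\]
for every degree one $u\in\cT(P)$ whose Taylor coefficients each have exactly one leg.}

\Proof Take a graph of $\mu_N(\bga+u)$ with $N\ge4$ even, in which $j$ vertices are coefficients of $u$. By Lemma 3.3.1 its number of legs is
\[
3(N-j)+j-2(2N-3)=6-N-2j .
\]
So either $(N,j)=(4,0)$, or the graph has no legs and $j\le1$. A graph without legs and wheels has a vertex with no inputs and a vertex with no outputs. Both would have to be univalent, and they would be distinct. So the second case does not occur.

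In the first case the graph has two legs. Number its vertices $1,2,3,4$ so that each edge goes to a larger number. The inputs of vertex $1$ and the outputs of vertex $4$ are legs, so vertices $2$ and $3$ carry none. If the graph is non-zero, it has no parallel edges, and so each of the vertices $2$, $3$ is joined to all three others. The edges are then $12,13,23,24,34$, and the graph is $\pm D$. \qed

\head{4.2. Cancelling $D$ by traces.} The Killing form $\kappa^{ab}=\tr F^aF^b$ is symmetric. Since the $G_a$ are odd, the form $\kappa_{ab}=\tr G_aG_b$ is skew. Following \cite{Me}, put
\[
\Theta^e=\kappa^{ab}C^e_{ab},\qquad \Xi_e=\kappa_{ab}\Phi^{ab}_e .
\]

\head{4.2.1. Lemma.} {\em In $P$ one has

{\rm(i)} $\Theta^e\Phi^{ab}_e=0$, \ $\Xi_eC^e_{cd}=0$ \ and \ $\Theta^e\Xi_e=0$;

{\rm(ii)} $\Theta^eG_e+\Xi_eF^e=-4D$.}

\Proof Set $(S^a_c)^i_j=C^a_{ej}\Phi^{ei}_c$. In matrix form the relations (\ref{Jac}) and (\ref{coc}) read
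\begin{gather}
\Phi^{ab}_eF^e=F^bF^a-F^aF^b,\qquad C^e_{ab}G_e=G_aG_b+G_bG_a,\label{mJac}\\
S^a_c=F^aG_c-G_cF^a-C^a_{ce}F^e-\Phi^{ae}_cG_e .\label{mcoc}
\end{gather}

(i) By (\ref{mJac}) and cyclicity of the trace, $\kappa^{cd}\Phi^{eb}_d=\tr(F^cF^bF^e-F^cF^eF^b)$ is skew in $c,e$, and $\kappa_{ab}C^a_{ec}=\tr(G_eG_cG_b+G_cG_eG_b)$ is symmetric in $b,e$. Hence both $\kappa^{cd}$ and $\kappa_{ab}$ annihilate $C^a_{ec}\Phi^{eb}_d$, and with it the whole right side of (\ref{coc}). This gives the first two identities. The third is the first contracted with $\kappa_{ab}$.

(ii) We compute two products in two ways. From the definition of $S$,
\begin{align*}
(G_aF^bS^a_b)^i_j&=C^i_{ak}\Phi^{bk}_lC^a_{ej}\Phi^{el}_b=-\kappa^{ke}(G_kG_e)^i_j=-\tfrac12(\Theta^eG_e)^i_j,\\
(S^b_aG_bF^a)^i_j&=C^b_{ek}\Phi^{ei}_aC^k_{bl}\Phi^{al}_j=-\kappa_{el}(F^eF^l)^i_j=\tfrac12(\Xi_eF^e)^i_j,
\end{align*}
where the last steps use (\ref{mJac}). Now let $X=G_aF^bG_bF^a$, substitute (\ref{mcoc}), and apply (\ref{mJac}) to the last two terms:
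\begin{align*}
G_aF^bS^a_b&=G_aF^bF^aG_b-X+(G_bG_e+G_eG_b)F^bF^e-G_a(F^eF^a-F^aF^e)G_e,\\
S^b_aG_bF^a&=F^bG_aG_bF^a-X-F^e(G_aG_e+G_eG_a)F^a-G_eG_b(F^eF^b-F^bF^e).
\end{align*}
The third term of the first line changed sign when $C^a_{be}$ moved past $G_a$. By (\ref{par}) the two lines equal $D-X$ and $-D-X$. Subtracting them proves (ii). \qed

\head{4.2.2. Corollary.} {\em Some rational combination $u$ of $\Theta:=\Theta^e\p_e$ and $\Xi:=\Xi_ex^e$ satisfies $\mu(\bga+u)=0$.}

\Proof The elements $\Theta,\Xi\in\cT(P)$ have degree one, weight three and one leg. The Schouten bracket with either of them contracts this leg with a leg of the other argument. By (i), $[u,u]_S=0$ for any combination $u$. Also by (i), $[\bga,\Theta]_S$ is a non-zero rational multiple of $\Theta^eG_e$, and $[\bga,\Xi]_S$ is a non-zero rational multiple of $\Xi_eF^e$. By (ii) we can choose $u$ with $[\bga,u]_S=-\lambda D$. Now apply Proposition 4.1.1. \qed

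\sect{\S 5. Quantization of wheeled Poisson structures}

\head{5.1. Proof of the Main Theorem.} Let $\cT'(A)\subset\cT(A)$ consist of the fields whose Taylor coefficients of weight $w$ have at most $w-2$ legs. The element $u$ of Corollary 4.2.2 lies in $\cT'(P)$. The map $p$ is a surjective quasi-isomorphism in each arity and weight, and taking coinvariants of a finite group is exact. Hence $p:\cT'(R)\to\cT'(P)$ is surjective, and its kernel is acyclic for $\delta$. We look for a degree one $y\in\cT'(R)$ with $o(\ga+y)=0$.

\head{Step I: $o(\ga+y)\in\cT'(R)$ for every degree one $y\in\cT'(R)$.} A Taylor coefficient of weight $w_i$ has $w_i+2$ legs if it comes from $\ga$, and at most $w_i-2$ legs if it comes from $y$. So a graph of weight $w$ in $\mu_N(\ga+y)$ with $j$ vertices from $y$ has at most
\[
w+2N-4j-2(2N-3)=w+6-2N-4j
\]
legs. As $N$ is even, this is at most $w-2$ unless $N=2$ and $j=0$. The exceptional terms make up $\frac12[\ga,\ga]_S$ and cancel against $\delta\ga$. The remaining term $\delta y$ lies in $\cT'(R)$.

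\head{Step II: lifting.} Start with any $y\in\cT'(R)$ of degree one such that $p(y)=u$. Then $p(o(\ga+y))=\mu(\bga+u)=0$. Let $o_w$ be the non-zero part of lowest weight of $o(\ga+y)$, if there is one. By Step I and Lemma 3.2.1 it is a cycle in the kernel of $p$ on $\cT'(R)$. So $o_w=\delta z$ for some $z$ of weight $w$ in this kernel.

Replace $y$ by $y+z$; we still have $p(y)=u$. Since $\mu$ is at least quadratic and all weights are positive, $\mu(\ga+y)$ changes only in weights greater than $w$. Thus $o(\ga+y)$ now vanishes in all weights up to $w$. Repeating this, we obtain in the limit $y\in\cT'(R)$ with $o(\ga+y)=0$. By Lemma 3.2.1, $\Ga:=\Ga(\ga+y)$ solves (\ref{MC}). By \S 2.3 it defines a morphism of dg props $\hat Q:\DefQ\to\widehat R$ over $\Q$.

\head{Step III: the one-vertex part.} Applying $\alpha$ to (\ref{Kur}) gives
\[
\alpha\Ga=\ga+\alpha y-\tfrac12h[\alpha\Ga,\alpha\Ga].
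\]
Every graph in the last term has at least two vertices. A non-zero one-vertex graph in $L$ has at most one loop, because its outputs are skew and its inputs are symmetric. In weight $w$ it therefore has at least $w$ legs, and cannot occur in $\alpha y\in\cT'(L)$. Hence $\pi_1\alpha\Ga=\ga$, which is the required formula for $\pi_1\circ\alpha\circ\hat Q$. \qed

\head{5.2. Proof of the Corollary.} Let $\Ga_w$ be the weight $w$ part of $\Ga$; it is a finite sum. Equation (\ref{MC}) is homogeneous in the weight, so $\sum_w\hbar^w\Ga_w$ defines a morphism $\DefQ\to R[[\hbar]]$, for which $R$ need not be completed. Let $\rho$ be a representation of $R$ in $V$. The differential of $V$ acts on the polydifferential operators $\cD_V$ as the bracket with a linear vector field $\eta$, and $d\eta=0=[\eta,\eta]$. By (\ref{MC}), $-\eta+\sum_w\hbar^w\rho(\Ga_w)$ is a Maurer-Cartan element in $\cD_V[[\hbar]]$. \qed

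\head{5.3. Remark.} The elements $z$ in Step II may involve the added generators of $R$. For this reason the argument, like the one in \cite{Me}, does not prove Kontsevich's theorem, which gives a morphism into $\widehat L$ itself.

\end{document}
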